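\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb, fullpage}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Def}[Prop]{Definition}
\newtheorem*{Def*}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\row}{\mathbf{r}}
\newcommand{\diag}{\mathbf{d}}

\title[Wieland drift and Grothendieck log-concavity]{Wieland Drift and the Log-Concavity of Stable Grothendieck Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The stable Grothendieck polynomials $G_\lambda$ represent the Schubert classes in the $K$-theory of Grassmannians. Thomas and Yong conjectured that $G_{\lambda\vee\mu}G_{\lambda\wedge\mu}-G_\lambda G_\mu$ expands positively in this basis, once the usual alternating signs are removed. This article proves their conjecture. It follows from a more general inequality, the $K$-theoretic form of a conjecture of Lam, Postnikov and Pylyavskyy which Speyer recently proved for Schur functions. The proof carries Wieland drift over from fully packed loop configurations to the $K$-theoretic Littlewood--Richardson rule.
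\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the family of \textit{stable Grothendieck polynomials} $G_\lambda$. They are taken here without signs, so that $G_\lambda$ is the generating function of the set-valued tableaux of shape $\lambda$. Its part of lowest degree is the Schur function $s_\lambda$. Buch~\cite{Buch} showed that
\[
G_\lambda G_\mu=\sum_\nu c_{\lambda,\mu}^\nu G_\nu
\]
is a finite sum with non-negative integer coefficients. Up to the sign $(-1)^{|\nu|-|\lambda|-|\mu|}$, these are the structure constants of the $K$-theory of Grassmannians. The integer $|\nu|-|\lambda|-|\mu|$ will be called the \textit{excess}; in excess $0$ one obtains the Littlewood--Richardson coefficients. The notation $F\leq_G F'$ means that $F'-F$ is a non-negative linear combination of the $G_\nu$.

Denote by $\lambda\vee\mu$ and $\lambda\wedge\mu$ the union and the intersection of two Young diagrams. Lam, Postnikov and Pylyavskyy~\cite{LPP} proved that $s_{\lambda\vee\mu}s_{\lambda\wedge\mu}-s_\lambda s_\mu$ is Schur positive, and deduced conjectures of Okounkov and of Fomin, Fulton, Li and Poon. Their proof relies on the immanants of Rhoades and Skandera~\cite{RS}. Two extensions were subsequently proposed. The first, due to the same three authors (see~\cite{DP}), compares $(\lambda,\mu)$ with every pair of the same sum whose members are closer to each other. It was proved by Speyer~\cite{Speyer}. The second is the conjecture of Thomas and Yong~\cite{TY} that
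\begin{equation}\label{Eq:TY}
G_\lambda G_\mu\leq_G G_{\lambda\vee\mu}G_{\lambda\wedge\mu}.
\end{equation}
In positive excess it appears to have remained open. Related inequalities in which positivity is measured in the Schur basis are studied in~\cite{CCPS}.

\textit{Wieland gyration}~\cite{Wieland} belongs to a different subject. It is built from local involutions on fully packed loop configurations, and it moves the boundary data of two families of paths in opposite directions. Following one round of these involutions by a unit shift gives the \textit{Wieland drift} of Beil, Fischer and Nadeau~\cite{BFN}. Beil~\cite{Beil} used it to count triangular fully packed loop configurations of excess $2$: the drift is iterated until all defects have disappeared, and the count is thereby expressed in terms of \textit{stable} configurations.

The same idea is used here. Configurations will be defined in which the data of $\lambda$ and of $\mu$ are interleaved. A drift pulls the two apart, and the stable configurations at which it arrives are counted by $c_{\lambda,\mu}^\nu$. The interleaved configurations therefore give new rules for $c_{\lambda,\mu}^\nu$ in every excess. In these rules $\lambda$ and $\mu$ obey identical local conditions, which is what the inequalities require.\\

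Some notation is needed to state the results:
\begin{itemize}
\item[--] for a skew shape $\theta=\lambda/\alpha$ with at most $n$ rows, $\row(\theta)=(\lambda_1,\dots,\lambda_n,\alpha_1,\dots,\alpha_n)$;
\item[--] for a partition $\lambda$, $d_i(\lambda)$ is its number of cells of content $i$, and $\diag(\lambda)=(d_i(\lambda))_{i\in\Z}$.
\end{itemize}

\begin{Def*}
For integer vectors $a,b,c,d$ with the same index set, write $(a,b)\preceq(c,d)$ if $a+b=c+d$ and
\[
|(c_i-d_i)-(c_j-d_j)|\leq|(a_i-b_i)-(a_j-b_j)|\quad\text{for all } i,j.
\]
Equivalently, $a+b=c+d$ and each $c_i-c_j$ lies weakly between $a_i-a_j$ and $b_i-b_j$.
\end{Def*}

\begin{Thm}\label{Thm:Rows}
Let $\theta_1,\theta_2,\theta_3,\theta_4$ be skew shapes with at most $n$ rows. If $(\row(\theta_1),\row(\theta_2))\preceq(\row(\theta_3),\row(\theta_4))$, then
\[
G_{\theta_1}G_{\theta_2}\leq_G G_{\theta_3}G_{\theta_4}.
\]
\end{Thm}

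\begin{Thm}\label{Thm:Diagonals}
Let $\lambda,\mu,\rho,\sigma$ be partitions. If $(\diag(\lambda),\diag(\mu))\preceq(\diag(\rho),\diag(\sigma))$, then $G_\lambda G_\mu\leq_G G_\rho G_\sigma$.
\end{Thm}

\begin{Cor}\label{Cor:Main}
For all partitions $\lambda$ and $\mu$ the following hold.
\begin{enumerate}
\item The Thomas--Yong conjecture \eqref{Eq:TY} is true.
\item $G_\lambda G_\mu\leq_G G_{\lceil(\lambda+\mu)/2\rceil}\,G_{\lfloor(\lambda+\mu)/2\rfloor}$.
\item If $\tau_1\geq\tau_2\geq\cdots$ are the parts of $\lambda$ and $\mu$ taken together, then $G_\lambda G_\mu\leq_G G_{(\tau_1,\tau_3,\dots)}G_{(\tau_2,\tau_4,\dots)}$.
\end{enumerate}
\end{Cor}

For instance, $G_{21}G_1-G_2G_{11}=G_{22}+G_{32}+G_{221}+G_{321}$. Only the first summand is visible in cohomology.

For straight shapes, the part of lowest degree of Theorem~\ref{Thm:Rows} is Speyer's theorem, and that of Corollary~\ref{Cor:Main} is contained in~\cite{LPP}. The closest earlier work consists of the Littlewood--Richardson rules of excess $0$ in which the two factors are interleaved: domino tableaux~\cite{CL}, shuffle tableaux~\cite{NP,NNW} and skeps~\cite{Speyer}. The way an inequality is extracted from such a rule, Lemma~\ref{Lemma:Contraction} below, is Speyer's. The new ingredients are the $K$-theoretic rules and their drifts in Sections~\ref{Sec:Spaced}--\ref{Sec:Alternative}. The analogous question for other minuscule varieties is not treated.

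\section{Preliminaries}

\subsection{Set-valued tableaux}
Diagrams are drawn in English notation. The cell $(r,c)$ lies in row $r$ and column $c$, and its \textit{content} is $c-r$. A \textit{set-valued tableau} $S$ of skew shape $\theta$ assigns a finite non-empty set of positive integers to each cell. The maximum of a cell is at most the minimum of its right neighbour and less than the minimum of its lower neighbour. If $r$ occurs $\nu_r$ times in $S$, then $(\nu_1,\nu_2,\dots)$ is the \textit{weight} of $S$. By definition, $G_\theta$ is the sum of the monomials $X_1^{\nu_1}X_2^{\nu_2}\cdots$ over all $S$.

Read the columns of $S$ from right to left, each column from top to bottom, and each cell in decreasing order. Then $S$ is called \textit{lattice} if, for each $r$, every initial segment of this word contains at least as many letters $r$ as letters $r+1$.

\begin{Prop}[{\cite[Theorem 6.9]{Buch}}]\label{Prop:Buch}
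The coefficient of $G_\nu$ in $G_\theta$ is the number of lattice set-valued tableaux of shape $\theta$ and weight $\nu$.
\end{Prop}

This covers products, since $G_\theta G_{\theta'}$ is the function of the shape obtained by placing $\theta'$ strictly to the north-east of $\theta$. The following standard reformulation will be needed.

\begin{Lemma}\label{Lemma:Lattice}
$S$ is lattice if and only if, for all $k$ and $r$, the number of letters $r+1$ in rows $\leq k$ is at most the number of letters $r$ in rows $<k$.
\end{Lemma}

\begin{proof}
Consider a letter $r+1$ in a cell $(k,c)$. Let $N$ and $M$ be the numbers of letters $r+1$ and $r$ that are read up to and including it. Rows $\leq k$ contain $N+n_1$ letters $r+1$, where $n_1$ counts those in row $k$ and columns $<c$. Rows $<k$ contain $M+n_2$ letters $r$, where $n_2$ counts those in columns $<c$. If one of the latter lies in column $c'$, then the cell $(k,c')$ contains $r+1$. Hence $n_2\leq n_1$, and the condition on rows implies $N\leq M$. For the leftmost $r+1$ of row $k$ one has $n_1=n_2=0$, which gives the converse.
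\end{proof}

\subsection{Increasing tableaux}
An \textit{increasing tableau} is a filling of a Young diagram by integers that increase strictly along rows and columns. Its row word is read from the bottom row to the top row, each row from left to right. The Hecke insertion theorem of~\cite{BKSTY} can be stated as follows.

\begin{Prop}[\cite{BKSTY}]\label{Prop:Hecke}
Let $h_1,\dots,h_N$ satisfy $h_i^2=h_i$, $h_ih_{i+1}h_i=h_{i+1}h_ih_{i+1}$ and $h_ih_j=h_jh_i$ for $|i-j|\geq2$. Then
\[
\prod_{r\geq1}(1+X_rh_1)(1+X_rh_2)\cdots(1+X_rh_N)=\sum_T G_{\operatorname{shape}(T)}\,h_T,
\]
where $T$ runs over the increasing tableaux with entries in $\{1,\dots,N\}$ and $h_T$ is the product along the row word of $T$.
\end{Prop}

The product $h_T$ may equally be taken in order of increasing content. Indeed, two cells can change their relative order only if one is strictly south-east of the other, and then their entries differ by at least $2$.

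The \textit{profile} $H_\lambda(i)=|i|+2d_i(\lambda)$ of a partition is a path with steps $\pm1$. Its peaks correspond to the removable cells. Define linear operators $u_i$, acting from the right on the span of all partitions, as follows. If a cell of content $i$ can be added to $\lambda$, then $u_i$ adds it. If $H_\lambda$ has a peak at $i$, then $\lambda u_i=\lambda$. Otherwise $\lambda u_i=0$. Thus $u_i$ requires $H(i-1)=H(i+1)$ and resets $H(i)$ to $H(i-1)+1$. It follows that
\begin{equation}\label{Eq:Relations}
u_i^2=u_i,\qquad u_iu_{i\pm1}u_i=0,\qquad u_iu_j=u_ju_i\quad\text{for }|i-j|\geq2.
\end{equation}
A set-valued tableau is built by entering the letters $1,2,\dots$ in turn, equal letters in order of increasing content. Each letter either creates a new cell or joins a removable one. Therefore $G_\lambda$ is the coefficient of $\lambda$ in
\begin{equation}\label{Eq:GOperator}
\emptyset\cdot\prod_{r\geq1}\big(\cdots(1+X_ru_{-1})(1+X_ru_0)(1+X_ru_1)\cdots\big).
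\end{equation}

\subsection{Difference systems}
Let $V_0\subseteq V$ be finite non-empty sets. A \textit{difference system} is a set $P\subseteq\Z^V$ defined by inequalities $p_u-p_v\leq\gamma$, such that these inequalities connect every element of $V$ to $V_0$. For a fixed $s\in\Z^V$ and for $a,b\in\Z^{V_0}$ set
\[
N(a,b)=\big|\{(p,\tilde p)\in P\times P:\ p+\tilde p=s,\ p|_{V_0}=a,\ \tilde p|_{V_0}=b\}\big|.
\]
The next lemma is a form of the $L$-log-concavity argument of~\cite{Speyer}. A proof is included for completeness.

\begin{Lemma}\label{Lemma:Contraction}
If $(a,b)\preceq(c,d)$, then $N(a,b)\leq N(c,d)$.
\end{Lemma}

\begin{proof}
It may be assumed that $N(a,b)>0$. In terms of $\delta=p-\tilde p$, the conditions on $(p,\tilde p)$ say that $\delta\equiv s\pmod2$ and that $|\delta_u-\delta_v|\leq2\gamma-s_u+s_v$ for each defining inequality. The set $D$ of these $\delta$ is closed under coordinatewise maximum $\vee$ and minimum $\wedge$. It is also closed under coordinatewise application of any parity-preserving $1$-Lipschitz map $\Z\to\Z$.

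Let $E(\xi)<\infty$ be the number of $\delta\in D$ with $\delta|_{V_0}=\xi$. Then $E(\xi)=E(-\xi)=E(\xi+2)$. Finite subsets of a distributive lattice satisfy $|Y||Y'|\leq|Y\vee Y'||Y\wedge Y'|$ by~\cite{AD}, and so
\begin{equation}\label{Eq:AD}
E(\xi)E(\eta)\leq E(\xi\vee\eta)E(\xi\wedge\eta).
\end{equation}

Now let $\xi=a-b$ and $J=\{i\in\Z:\min\xi<i\leq\max\xi\}$. For $I\subseteq J$ let $\xi_I$ be the image of $\xi$ under the map $t\mapsto-t+2\,|\{i\in I:i\leq t\}|$. Then $E(\xi_I)>0$ for all $I$. For $i<j$ in $J\setminus I$ one has
\[
\xi_{I\cup\{i,j\}}\wedge(\xi_I+2)=\xi_{I\cup\{i\}},\qquad\xi_{I\cup\{i,j\}}\vee(\xi_I+2)=\xi_{I\cup\{j\}}+2.
\]
By \eqref{Eq:AD}, the function $I\mapsto\log E(\xi_I)$ is therefore submodular. In particular, $E(\xi_\emptyset)E(\xi_J)\leq E(\xi_I)E(\xi_{J\setminus I})$. Up to even constants, $\xi_\emptyset=-\xi$, $\xi_J=\xi$ and $\xi_{J\setminus I}=-\xi_I$. Hence $E(\xi)\leq E(\xi_I)$ for every $I$.

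By hypothesis, $c-d$ is the image of $\xi$ under a parity-preserving $1$-Lipschitz map defined on the values of $\xi$. Interpolating this map by steps $\pm1$ shows that $c-d$ equals some $\xi_I$ up to an even constant.
\end{proof}

\section{Wieland drift for spaced tableaux}\label{Sec:Spaced}

\begin{Def}[Spaced tableau]
An increasing tableau $T$ with entries in $\Z$ is \emph{spaced} if $T(r+1,c+1)\geq T(r,c)+3$ whenever both cells exist.
\end{Def}

Equivalently, the numbers $T(r,c)-r-c$ increase weakly along rows and columns and strictly along diagonals. Consecutive diagonals thus interlace like the rows of a monotone triangle, so a spaced tableau is a piece of a six-vertex configuration. In these coordinates, Wieland gyration on one parity class of cells exchanges the entries $2i$ and $2i+1$ in each cell where the result is again spaced.

Let $b_i$ and $w_i$ act on pairs of partitions by applying $u_i$ to the first and to the second partition respectively. For $t\in\Z$ set
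\[
v^t_{2i}=b_i,\qquad v^t_{2i+1}=w_{i+t}.
\]
By \eqref{Eq:Relations}, the family $v=v^t$ satisfies
\begin{equation}\label{Eq:VRelations}
v_j^2=v_j,\qquad v_jv_{j\pm2}v_j=0,\qquad v_jv_k=v_kv_j\quad\text{unless }|j-k|=2.
\end{equation}
For a spaced tableau $T$, let $v_T$ be the product of the $v_{T(r,c)}$ in order of increasing content. Factors from the same diagonal commute, so this is well defined. Denote by $\mathcal T_t$ the set of spaced tableaux $T$ of shape $\nu$ with $(\emptyset,\emptyset)\,v^t_T=(\lambda,\mu)$.

\begin{Prop}\label{Prop:SpacedRule}
For every $t\in\Z$ one has $|\mathcal T_t|=c_{\lambda,\mu}^\nu$.
\end{Prop}

The proof rests on the following lemma. Write $\overline T=\lfloor T/2\rfloor$. A \textit{piece} is a maximal edge-connected set of cells on which $\overline T$ is constant. A piece has exactly one cell of each content in some interval. If it has more than one cell, then its entries in $T$ are determined by $\overline T$. Call $\overline T$ \textit{jammed} if some $2\times2$ square carries the values $i,i,i,i+1$ or $i-1,i,i,i$.

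\begin{Lemma}\label{Lemma:Pieces}
Let $T$ be spaced and let $v$ be any family satisfying \eqref{Eq:VRelations}.
\begin{enumerate}
\item If $\overline T$ is jammed, then $v_T=0$.
\item Otherwise, every choice of $2i$ or $2i+1$ in the one-cell pieces of value $i$, for all $i$, yields a spaced tableau. Moreover, $v_T$ is a product over the pieces, ordered by the midpoints of their intervals of contents. A one-cell piece with entry $j$ contributes $v_j$, and a larger piece of value $i$ contributes $v_{2i}v_{2i+1}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) A square with values $i,i,i,i+1$ has the entries $2i$ and $2i+3$ on some diagonal $d$, and the entry $2i+1$ on both diagonals $d\pm1$. As $T$ is spaced, these three diagonals contain no $2i-1$ and no further $2i+3$. Hence the factors can be commuted so as to produce $v_{2i+1}v_{2i+3}v_{2i+1}=0$. The other kind of square produces $v_{2i}v_{2i-2}v_{2i}=0$ in the same way.

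(2) Each choice gives an increasing tableau. If it were not spaced, it would contain a square $j,j+1,j+1,j+2$, and $\overline T$ would be jammed.

Two cells with non-commuting factors lie on different diagonals, in pieces $Q$ and $Q'$ of values $i$ and $i+1$. It suffices to show that ordering by pieces keeps their relative order. This is clear if the intervals of $Q$ and $Q'$ are disjoint. If both contain $d$, then diagonal $d$ has entries $T(r,c)=2i$ in $Q$ and $T(r+1,c+1)=2i+3$ in $Q'$. Since $\overline T$ is not jammed, one of the two remaining cells of this square lies in $Q$ and the other in $Q'$.

Suppose that $(r,c+1)\in Q$; the other case is symmetric. Neither the left nor the lower neighbour of $(r,c)$ lies in $Q$, so the interval of $Q$ is $[d,d_+]$ with $d_+>d$. Likewise, the interval of $Q'$ is $[d_-,d]$ with $d_-<d$. The relative order is therefore kept.
\end{proof}

\begin{Def}[Wieland drift]
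Let $T$ be spaced and $\overline T$ not jammed. The image of $T$ under \emph{Wieland drift} is determined as follows:
\begin{enumerate}
\item In every one-cell piece, replace $2i$ by $2i+1$ and $2i+1$ by $2i$.
\item Subtract $1$ from all entries.
\end{enumerate}
\end{Def}

\begin{proof}[Proof of Proposition~\ref{Prop:SpacedRule}]
Let $\hat v_{2i}=v^t_{2i+1}$ and $\hat v_{2i+1}=v^t_{2i}$. This family also satisfies \eqref{Eq:VRelations}. By Lemma~\ref{Lemma:Pieces}, jammed tableaux contribute zero for both families. On the other tableaux, the first step of the drift is an involution $T\mapsto\hat T$ with $\hat v_{\hat T}=v^t_T$. Since $\hat v_{j+1}=v^{t+1}_j$, Wieland drift is a bijection $\mathcal T_t\to\mathcal T_{t+1}$.

It remains to count $\mathcal T_t$ for one value of $t$. Let all contents of $\lambda$ and $\mu$ lie in $[-N,N]$. Then only operators $b_i$ and $w_i$ with $|i|\leq N$ occur in $v^t_T$ for $T\in\mathcal T_t$. For $t\geq2N+2$, the entries that stand for these operators come in the order $w_{-N},\dots,w_N,b_{-N},\dots,b_N$, and no two of them are consecutive integers. Every increasing tableau with such entries is spaced. Apply Proposition~\ref{Prop:Hecke} to the sequence $w_{-N},\dots,w_N,0,b_{-N},\dots,b_N$, act on $(\emptyset,\emptyset)$, and take the coefficient of $(\lambda,\mu)$. By \eqref{Eq:GOperator} the left-hand side becomes $G_\lambda G_\mu$. The coefficient of $G_\nu$ on the right-hand side is $|\mathcal T_t|$.
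\end{proof}

\section{Wieland drift for marked patterns}\label{Sec:Patterns}

In the previous section the diagonals of two shapes were interleaved. Theorem~\ref{Thm:Rows} requires the same to be done with their rows.

\begin{Def}[Marked pattern]\label{Def:Pattern}
Let $(\alpha_j,\omega_j)_{j\in\Z}$ be pairs of integers, called the \emph{boundary}. A \emph{marked pattern} of shape $\nu$ consists of
\begin{itemize}
\item[--] partitions $x_j=(x_{j,1},x_{j,2},\dots)$ for $j\in\Z$, equal to $\emptyset$ for $j\ll0$ and to $\nu$ for $j\gg0$, such that each $x_j/x_{j-1}$ is a horizontal strip, and
\item[--] marks $\eps_{j,r}\in\{0,1\}$ with $\eps_{j,r}\leq a_{j,r}$, where $a_{j,r}=x_{j,r}-x_{j-1,r}$.
\end{itemize}
The numbers defined by
\[
p_{j,0}=\alpha_j,\qquad q_{j,r}=p_{j,r-1}-\eps_{j,r},\qquad p_{j,r}=q_{j,r}+a_{j,r}
\]
are required to satisfy $p_{j,r}=\omega_j$ for large $r$ and, for all $j$ and all $r\geq1$,
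\begin{align}
\alpha_j&\leq q_{j,r},\tag{P1}\\
p_{j+2,r}&\leq q_{j,r},\tag{P2}\\
p_{j+2,r+1}+x_{j+1,r+1}&\leq p_{j,r}+x_{j-1,r}.\tag{P3}
\end{align}
\end{Def}

Condition (P3) takes the place of the spacing condition. Note that $p_{j,r}$ is weakly increasing in $r$. Hence, if $\alpha_j=\omega_j$, then (P1) forces $\eps_{j,r}=a_{j,r}=0$ for all $r$. Such an index $j$ is called \textit{empty}.

Let $\theta$ and $\tilde\theta$ be skew shapes with at most $n$ rows. Row $k$ of a skew shape is recorded as the pair formed by the $k$-th parts of its inner and its outer partition. For $k>n$ this pair is $(0,0)$. For $k\leq0$ it is declared to be $(K,K)$, where $K$ exceeds all parts that occur. Denote by $\mathcal P_t$ the set of marked patterns of shape $\nu$ whose boundary is row $k$ of $\theta$ at $j=2k$ and row $k+t$ of $\tilde\theta$ at $j=2k+1$. The patterns in $\mathcal P_t$ with $t>n$ are called \textit{stable}.

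\begin{Lemma}\label{Lemma:Stable}
For $t>n$, the number $|\mathcal P_t|$ is the coefficient of $G_\nu$ in $G_\theta G_{\tilde\theta}$.
\end{Lemma}

\begin{proof}
The non-empty indices of $\tilde\theta$ precede those of $\theta$, and at least one of any two consecutive indices is empty. Thus $x_{j+1}/x_{j-1}$ is always a horizontal strip, that is, $x_{j+1,r+1}\leq x_{j-1,r}$. So (P3) follows from (P2).

In the row attached to $j$, write the letter $r$ into the cells in columns $q_{j,r}+1,\dots,p_{j,r}$. Then $a_{j,r}$ is the number of letters $r$ in this row, and $\eps_{j,r}=1$ means that the first of them shares its cell with a smaller letter. Under (P1), every weakly increasing set-valued filling of the row arises exactly once.

Let $r^*\geq r$ be minimal with $a_{j,r^*}>0$; if there is no such index, take $r^*$ large. The cells of row $j$ all of whose entries are less than $r$ are those in columns $\leq q_{j,r^*}$. The next row of the same shape is attached to $j+2$. Hence the columns increase strictly if and only if $p_{j+2,r}\leq q_{j,r^*}$ for all $j$ and $r$. This is equivalent to (P2), because $q_{j,r^*}\leq q_{j,r}$ and $p_{j+2,r}\leq p_{j+2,r^*}$.

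One obtains a set-valued tableau of weight $\nu$ on the shape in which $\tilde\theta$ lies north-east of $\theta$. The horizontal strip condition $x_{j,r+1}\leq x_{j-1,r}$ is the condition of Lemma~\ref{Lemma:Lattice}. Proposition~\ref{Prop:Buch} concludes the proof.
\end{proof}

The counterpart of Wieland gyration is the following statement, which is proved in the next section.

\begin{Prop}\label{Prop:Gyration}
There is an involution on marked patterns of shape $\nu$ that exchanges the boundary pairs at $2k$ and $2k+1$ for all $k$.
\end{Prop}

\textit{Wieland drift} on marked patterns is this involution followed by decreasing every index $j$ by $1$. Definition~\ref{Def:Pattern} is invariant under the shift, so the drift is a bijection $\mathcal P_t\to\mathcal P_{t+1}$. After $n+1$ iterations every pattern of $\mathcal P_0$ has become stable.

\begin{Cor}\label{Cor:PatternRule}
The coefficient of $G_\nu$ in $G_\theta G_{\tilde\theta}$ equals $|\mathcal P_0|$.
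\end{Cor}

\section{A symmetric description of marked patterns}\label{Sec:Alternative}

Throughout this section the partitions with odd index are fixed. Write $L^k=x_{2k-1}$ and $U^k=x_{2k+1}=L^{k+1}$, and set
\[
m^k_0=0,\qquad m^k_r=\max(0,U^k_{r+1}-L^k_r),\qquad f^k_r=U^k_r-L^k_r-m^k_{r-1}-m^k_r\qquad(r\geq1).
\]
Thus $m^k_r$ is the number of columns shared by rows $r$ and $r+1$ of $U^k/L^k$.

\begin{Prop}\label{Prop:Symmetric}
The marked patterns with given odd-indexed partitions and given boundary are in bijection with the families of non-negative integers $\zeta^k_r,z^k_r,e^k_r,\tilde z^k_r,\tilde e^k_r$ $(k\in\Z$, $r\geq1)$ that have the following properties. First,
\begin{enumerate}
\item[(S0)] $z^k_r+\tilde z^k_r+\zeta^k_r=f^k_r$ and $\zeta^k_r\leq1$, with $\zeta^k_r=0$ unless exactly one of $m^k_{r-1},m^k_r$ is zero.
\end{enumerate}
Second, with $B^k_0=\alpha_{2k}$, $C^k_r=B^k_{r-1}-e^k_r$ and $B^k_r=C^k_r+z^k_r+m^k_r$,
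\begin{enumerate}
\item[(S1)] $B^k_{r-1}\leq B^k_r$ and $e^k_r\leq1$, with $e^k_r=0$ if $m^k_{r-1}>0=m^k_r$;
\item[(S2)] $\max(B^k_0,B^{k+1}_r)\leq\min(C^k_r,B^k_{r-1}-m^k_{r-1})$;
\item[(S3)] $B^k_r=\omega_{2k}$ for large $r$.
\end{enumerate}
Third, \textnormal{(S1)--(S3)} also hold for $\tilde z,\tilde e$ and the numbers $\tilde B,\tilde C$ formed from them in the same way, with $(\alpha_{2k+1},\omega_{2k+1})$ in place of $(\alpha_{2k},\omega_{2k})$.
\end{Prop}

\begin{proof}
Write $a_r,\eps_r,p_r,q_r$ for the data with $j=2k$ and $\tilde a_r,\tilde\eps_r,\tilde p_r,\tilde q_r$ for those with $j=2k+1$. The superscript $k$ is omitted where possible.

\smallskip
\textit{The change of variables.} Both $x_{2k}/L$ and $U/x_{2k}$ are horizontal strips if and only if
\[
\max(L_r,U_{r+1})\leq x_{2k,r}\leq\min(U_r,L_{r-1})\quad\text{for all }r,
\]
where $L_0=\infty$. This says that $y_r=a_r-m_r$ and $\tilde y_r=\tilde a_r-m_{r-1}$ are non-negative. Their sum is $f_r$.

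Assign $y_r,\tilde y_r,\eps_r$ to row $r$. Assign $\tilde\eps_r$ to row $r$ if $m_{r-1}=0$, and to row $r-1$ otherwise. The variables assigned to row $r$ are changed according to the table below. Its third column lists what remains of the conditions $\eps\leq a$ and $\tilde\eps\leq\tilde a$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{cc|l|ccc}
m_{r-1}&m_r&\text{conditions}&\zeta_r&(z_r,e_r)&(\tilde z_r,\tilde e_r)\\ \hline
0&0&\eps_r\leq y_r,\ \tilde\eps_r\leq\tilde y_r&0&(y_r,\eps_r)&(\tilde y_r,\tilde\eps_r)\\
>0&>0&\text{none}&0&(y_r,\eps_r)&(\tilde y_r,\tilde\eps_{r+1})\\
>0&0&\eps_r\leq y_r&\eps_r&(y_r-\eps_r,0)&(\tilde y_r,0)\\
0&>0&\text{if }\tilde y_r>0\text{: none}&\tilde\eps_{r+1}&(y_r,\eps_r)&(\tilde y_r-\tilde\eps_{r+1},\tilde\eps_r)\\
0&>0&\text{if }\tilde y_r=0\text{: }\tilde\eps_r=0&0&(y_r,\eps_r)&(0,\tilde\eps_{r+1})
\end{array}
\]
The inequality $B_{r-1}\leq B_r$ means $e_r\leq z_r+m_r$, and it is a restriction in the first line only. The last two lines are told apart by whether $\tilde z_r+\zeta_r$ is positive. Hence the table is a bijection onto the solutions of (S0) and of both copies of (S1).

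Comparing increments line by line gives
\begin{equation}\label{Eq:B}
B_r=p_r,\qquad\tilde B_r=\tilde p_r+\max(0,m_r-\tilde\eps_{r+1}).
\end{equation}
In particular, the two copies of (S3) are the boundary conditions. Denote the right-hand side of (S2) by $A_r=B_{r-1}-\max(e_r,m_{r-1})$, and define $\tilde A_r$ likewise. It remains to show that (P1)--(P3) are equivalent to the two copies of (S2).

\smallskip
\textit{Even $j$.} By the table, $A_r=p_{r-1}-\max(\eps_r,m_{r-1})$. So (P2) and (P3) for $j=2k$ together say that $B^{k+1}_r\leq A^k_r$ for all $r$. Moreover $A_r\leq q_r$, and if $A_r\neq q_r$, then
\[
A_r=p_{r-1}-m_{r-1}\geq p_{r-1}-a_{r-1}=q_{r-1}.
\]
Therefore (P1) holds for all $r$ if and only if $B_0\leq A_r$ for all $r$.

\smallskip
\textit{Odd $j$.} One has $\tilde p^k_r+x_{2k,r}=\tilde q^k_r+U^k_r$ and $U^k=L^{k+1}$. Thus (P3) for $j=2k+1$ reads
\[
\tilde p^{k+1}_r-\tilde\eps^{k+1}_{r+1}+U^{k+1}_{r+1}-L^{k+1}_r\leq\tilde q^k_r.
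\]
By \eqref{Eq:B}, conditions (P1)--(P3) for $j=2k+1$ are therefore equivalent to
\begin{equation}\label{Eq:Odd}
\max(\tilde B^k_0,\tilde B^{k+1}_r)\leq\tilde q^k_r\quad\text{for all }r.
\end{equation}
Again by \eqref{Eq:B}, $\tilde q_r=\tilde B_{r-1}-\max(\tilde\eps_r,m_{r-1})$. This equals $\tilde A_r$, except when the last line of the table applies with $\tilde\eps_{r+1}=1$. In that case
\[
\tilde q_r-1=\tilde A_r=\tilde B_{r-1}-1=\tilde B_r-m_r=\tilde q_{r+1}.
\]
The left-hand side of \eqref{Eq:Odd} is weakly increasing in $r$ by (S1). So in the exceptional case the sharper bound $\tilde A_r$ at $r$ already follows from \eqref{Eq:Odd} at $r+1$. Hence \eqref{Eq:Odd} is equivalent to the second copy of (S2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Gyration}]
Keep the odd-indexed partitions and $\zeta$, and exchange $(z,e)$ with $(\tilde z,\tilde e)$.
\end{proof}

\section{Proofs of Theorems~\ref{Thm:Rows} and~\ref{Thm:Diagonals}}

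In both proofs, the coefficient of $G_\nu$ is written as a non-negative combination of numbers $N(a,b)$ to which Lemma~\ref{Lemma:Contraction} applies.

\begin{proof}[Proof of Theorem~\ref{Thm:Rows}]
Fix $\nu$ and $R\geq1$ with $\nu_{R+1}=0$. Let $(\theta,\tilde\theta)$ be either $(\theta_1,\theta_2)$ or $(\theta_3,\theta_4)$. By Corollary~\ref{Cor:PatternRule}, the coefficient of $G_\nu$ in $G_\theta G_{\tilde\theta}$ is $|\mathcal P_0|$. Describe $\mathcal P_0$ as in Proposition~\ref{Prop:Symmetric}. Here $x_1=\emptyset$ and $x_{2n+1}=\nu$, so $\zeta,z,e,\tilde z,\tilde e$ vanish unless $1\leq k\leq n$ and $r\leq R$. The conditions involving other indices hold automatically, or, in the case of $B^{n+1}_r=0$, follow from the part of (S2) that involves $B^n_0\geq0$. They can be dropped.

Sort the patterns by the following data: the odd-indexed partitions, the numbers $\zeta^k_r$, and the sums $e^k_r+\tilde e^k_r$. By (S0) these data determine the sums $z^k_r+\tilde z^k_r$. Let $V$ index the coordinates $B^k_0,\dots,B^k_R,C^k_1,\dots,C^k_R$ for $1\leq k\leq n$, and let $V_0$ index the $B^k_R$ and the $B^k_0$. Then
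\[
s=(B,C)+(\tilde B,\tilde C)\in\Z^V
\]
is determined by the data and by $\row(\theta)+\row(\tilde\theta)$.

The remaining variables are recovered as $e^k_r=B^k_{r-1}-C^k_r$ and $z^k_r=B^k_r-C^k_r-m^k_r$. Hence the conditions $e\geq0$, $z\geq0$, (S1) and (S2) define a difference system $P\subseteq\Z^V$ that depends on the data only. The same system governs $(\tilde B,\tilde C)$. So the number of patterns with the given data is $N(\row(\theta),\row(\tilde\theta))$.

Since $\row(\theta_1)+\row(\theta_2)=\row(\theta_3)+\row(\theta_4)$, the same $P$ and $s$ serve for both pairs of shapes. Apply Lemma~\ref{Lemma:Contraction} and sum over the data.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Diagonals}]
Use Proposition~\ref{Prop:SpacedRule} with $t=0$ and group the tableaux by $\overline T$. By Lemma~\ref{Lemma:Pieces}, $c_{\lambda,\mu}^\nu$ is the sum of the coefficients of $(\lambda,\mu)$ in expressions
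\[
(\emptyset,\emptyset)\,F_1F_2\cdots F_h,
\]
one for each $\overline T$ that is not jammed. Every $F_\ell$ has the form $b_i+w_i$ or $b_iw_i$, and the expressions do not depend on $\lambda$ and $\mu$. Fix one of them. Choose $M$ larger than the absolute values of all its indices and of all contents of $\lambda,\mu,\rho,\sigma$.

The coefficient is a sum over sequences $(\lambda^\ell,\mu^\ell)_{0\leq\ell\leq h}$, each weighted by a product of matrix coefficients. Set $p_{\ell,j}=d_j(\lambda^\ell)$ and $\tilde p_{\ell,j}=d_j(\mu^\ell)$ for $|j|\leq M$, and sort the sequences by $s=p+\tilde p$. That $p_{\ell,\cdot}$ comes from a partition is expressed by bounds on differences of neighbouring coordinates. If $F_\ell$ has index $i$, then also $p_{\ell,i}\geq p_{\ell-1,i}$, and $p_{\ell,j}=p_{\ell-1,j}$ for $j\neq i$. The same conditions apply to $\tilde p$. Subject to them, the weight of step $\ell$ is as follows, where $g=s_{\ell,i}-s_{\ell-1,i}$.
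\begin{itemize}
\item[--] If $F_\ell=b_iw_i$, the weight is $1$ when both new profiles satisfy $H(i)=H(i-1)+1=H(i+1)+1$, and $0$ otherwise.
\item[--] If $F_\ell=b_i+w_i$ and $g\neq0$, the weight is $1$ for $g=1$ and $0$ otherwise.
\item[--] If $F_\ell=b_i+w_i$ and $g=0$, the weight is the number of the two profiles that have a peak at $i$. This number is determined by $s$, unless the sum of the profiles is constant on $\{i-1,i,i+1\}$. In that case it is $1$ when both profiles satisfy $H(i-1)=H(i+1)$, and $0$ otherwise.
\end{itemize}
For fixed $s$, the total weight is therefore a non-negative constant times the indicator function of $p,\tilde p\in P$, where $P$ is a difference system. Neither the constant nor $P$ depends on $(\lambda,\mu)$. Let $V_0$ consist of the coordinates with $\ell\in\{0,h\}$. Those with $\ell=0$ vanish, as do those with $|j|=M$, so including them does not affect the relation $\preceq$. Apply Lemma~\ref{Lemma:Contraction} and sum over $s$ and $\overline T$.
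\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Main}]
In (1) and (2) the sum of the two partitions is unchanged. Each coordinate of their difference is replaced by its absolute value in (1) and by its residue in $\{0,1\}$ modulo $2$ in (2). Both maps are $1$-Lipschitz and fix $0$, so Theorem~\ref{Thm:Rows} applies. Statement (3) is (2) for the conjugate partitions, because the numbers $c_{\lambda,\mu}^\nu$ are invariant under conjugating all three partitions~\cite{Buch}.
\end{proof}

\end{document}
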